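\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dq}{\operatorname{det}_q}

\begin{document}
\title{Sub-Gaussian zonotopes and a Lee--Yang theorem\\ for lattices of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether linear functionals on a zonotope are sub-Gaussian with a constant free from the dimension. The answer is positive, with the optimal constant $1$, for the Voronoi cell of the lattice of flows of any graph with any edge lengths. The proof expresses the Laplace transform of the cell as a determinant and shows that, on every line, all its zeros are purely imaginary.

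This Lee--Yang property characterizes such cells among space-tiling zonotopes with rationally independent lengths. The sub-Gaussian bound itself holds more widely: the constant is $O(r)$ for projections of these cells along $r$ directions, hence $O(g)$ for graphical zonotopes of graphs of genus $g$. The question for arbitrary zonoids is not settled here.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $K$ be an origin-symmetric convex body of dimension $n$ and let $X$ be uniformly distributed on $K$. The \emph{sub-Gaussian constant} $b(K)$ is the least $b$ such that
\begin{equation}\label{eq:psi2}
\E e^{\inr{a,X}}\le \exp\Big(\frac{b^2}{2}\Var\inr{a,X}\Big)\qquad\text{for every linear functional }a .
\end{equation}
It is invariant under linear isomorphisms and satisfies $1\le b(K)\lesssim\sqrt n$. The cube attains the lower bound and the cross-polytope attains the order of the upper bound. Bodies with bounded $b(K)$ are the $\psi_2$ bodies of Bourgain \cite{Bou}. Examples are the $\ell_p^n$ balls with $p\ge2$ \cite{BK}, whose analysis rests on their product structure.

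Zonoids, the limits of Minkowski sums of segments, are natural candidates. Paouris \cite{Pao} proved that every zonoid has \emph{one} direction that is sub-Gaussian with an absolute constant. Good directions in general convex bodies have been studied since then, see \cite{GPP} and, for the most recent results, \cite{LM,GPT}. These results give no control of the worst direction. To our knowledge, it is open whether $b(K)$ is bounded over all zonoids.

This paper answers the question for the zonotopes attached to flows on graphs. Any origin-symmetric zonotope can be described by a finite set $E$, a subspace $W\subset\R^E$ and lengths $\ell\in(0,\infty)^E$. Let $\pi:\R^E\to W^*$ be defined by $\inr{a,\pi(t)}=\sum_e a_et_e$ and set
\[
Q=\prod_{e\in E}[-\ell_e/2,\ell_e/2],\qquad Z(W,\ell)=\pi(Q).
\]
The law of $X$ is the uniform law on $Z(W,\ell)$. It differs from the image of the uniform law on $Q$, for which \eqref{eq:psi2} is immediate.

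\begin{Assumption}\label{ass:flow}
There is a connected oriented multigraph $G=(V,E)$ such that $W$ is the space $H(G)$ of circulations: the vectors $a\in\R^E$ whose inflow and outflow agree at each vertex.
\end{Assumption}

Such zonotopes are called cographic. Here are the main examples.
\begin{itemize}
\item The \textbf{Voronoi cell of the lattice of integer flows} $H(G)\cap\mathbb Z^E$, for the inner product $\sum_e\ell_ea_ea'_e$, is $Z(H(G),\ell)$ \cite{BHN,dJS}. These are the Voronoi cells of tropical Jacobians.
\item The \textbf{cube} corresponds to one vertex with $n$ loops, and the \textbf{Voronoi cell of $A_n$} to two vertices joined by $n+1$ edges.
\item The \textbf{graphical zonotope} of a graph is $Z(W,\ell)$, where $W$ is its space of potential differences. For a planar graph, $W$ is the space of circulations of the dual graph, so Assumption~\ref{ass:flow} holds.
\end{itemize}

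Under Assumption~\ref{ass:flow}, we prove that $b(Z(W,\ell))=1$. No symmetry of the graph and no condition on the lengths is required. We know of no earlier bound for these bodies better than the general $O(\sqrt n)$. The result follows from a stronger property.

\begin{Definition}
$K$ is a \textbf{Lee--Yang body} if $\E e^{\lambda\inr{a,X}}\neq0$ for every real functional $a$ and every $\lambda\in\mathbb C$ with $\re\lambda\ne0$.
\end{Definition}

The closest earlier work is that of de Jong and Shokrieh \cite{dJS}. They computed the second moment $\E|X|^2$ of these cells using a tiling indexed by spanning trees, related to the one in \cite{ABKS}. We use the same kind of tiling to compute the whole Laplace transform. When all the flows and lengths equal one, our determinant reduces to the Alexander polynomial of an Eulerian digraph introduced in \cite{MS}. That polynomial has been related to slices of zonotopes in \cite{KMP}, building on \cite{LP}.

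Three further tools are borrowed. Determinants with positive definite Hermitian part are a standard source of zero-free regions \cite{COSW}. Newman \cite{New} derived Gaussian moment bounds from the Lee--Yang property. The link between exponential sums with aligned zeros and polynomials without zeros in a polydisc is developed in \cite{KS,ACV}.

Section~\ref{sec:main} states the determinant formula and its consequences. Assumption~\ref{ass:flow} is relaxed in Section~\ref{sec:relax}. Section~\ref{sec:limits} shows that it is necessary for the Lee--Yang property of generic space-tiling zonotopes. The proofs of the theorems are in Appendices~\ref{app:main}, \ref{app:relax} and~\ref{app:limits}.

\paragraph*{Notations}
An edge $e$ goes from $e^-$ to $e^+$. For a potential $\varphi$ on $V$, let $(d\varphi)_e=\varphi(e^+)-\varphi(e^-)$. Coordinate vectors are denoted by $\delta_v$ and $\delta_e$, and $v_e=\pi(\delta_e)$ is the generator attached to $e$. We write $n=\dim W\ge1$ and $m=|E|$. A root $q\in V$ is fixed, and $\dq M$ is the determinant of the $V\times V$ matrix $M$ with row and column $q$ removed. A polynomial is \emph{stable} if it has no zero whose coordinates all have positive real part. The letters $C,C_1,C_2$ denote absolute constants, and $x\lesssim y$ means $x\le Cy$.

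\section{Voronoi cells of flow lattices}\label{sec:main}

\subsection{The Laplace transform}
For $u\in\mathbb C^E$ and $a\in H(G)$, define
\[
\Delta(u)=\sum_e u_e(\delta_{e^+}-\delta_{e^-})(\delta_{e^+}-\delta_{e^-})^\top,\qquad
A(a)=\sum_e a_e\big(\delta_{e^+}\delta_{e^-}^\top-\delta_{e^-}\delta_{e^+}^\top\big).
\]
The first matrix is a weighted Laplacian. The second is real and antisymmetric.

\begin{Theorem}\label{thm:det}
Grant Assumption~\ref{ass:flow}. Let $a\in W$ and $u_e=a_e\coth(a_e\ell_e/2)$. Then
\begin{equation}\label{eq:det}
\E e^{\inr{a,X}}=\prod_{e\in E}\frac{\sinh(a_e\ell_e/2)}{a_e\ell_e/2}\cdot\frac{\dq\big(\Delta(u)+A(a)\big)}{\dq\Delta\big((2/\ell_e)_e\big)} .
\end{equation}
The expressions are extended by continuity at $a_e=0$.
\end{Theorem}

\subsection{Main results}

\begin{Theorem}\label{thm:LY}
Grant Assumption~\ref{ass:flow}. Then $Z(W,\ell)$ is a Lee--Yang body. For every $a\in W$, with $\sigma^2=\Var\inr{a,X}$,
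\[
\E e^{\inr{a,X}}\le e^{\sigma^2/2}\qquad\text{and}\qquad \E\inr{a,X}^{2k}\le\frac{(2k)!}{2^kk!}\,\sigma^{2k}\quad\text{for all integers }k\ge1 .
\]
In particular, $b(Z(W,\ell))=1$.
\end{Theorem}

Thus, in every direction, the even moments are at most those of the Gaussian variable with the same variance, and $\bP(\inr{a,X}\ge t)\le e^{-t^2/(2\sigma^2)}$ for $t\geq0$.

Sub-Gaussian directions also control nonlinear functions. The preprint \cite{OAI} proves the following: a centered log-concave probability measure with a density, whose linear functionals are sub-Gaussian with parameter $s$, satisfies $\operatorname{Ent}(f^2)\le Cs^2\int|\nabla f|^2$ for smooth compactly supported $f$. Combined with Theorem~\ref{thm:LY}, this gives a dimension-free logarithmic Sobolev inequality for the cells in isotropic position. None of our theorems relies on \cite{OAI}.

\subsection{Some basic examples}
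For two vertices joined by $n+1$ edges, the determinants have size one and \eqref{eq:det} reads
\[
\E e^{\inr{a,X}}=\prod_{e}\frac{\sinh(a_e\ell_e/2)}{a_e\ell_e/2}\cdot\frac{\sum_e a_e\coth(a_e\ell_e/2)}{\sum_e2/\ell_e}.
\]

For a general graph, the variance in Theorem~\ref{thm:LY} is explicit. Let $\Delta_q$ and $A_q$ be $\Delta((1/\ell_e)_e)$ and $A(a)$ with the root removed. Let $R_e$ be the effective resistance between $e^-$ and $e^+$ when the edges have resistances $\ell_e$. Since $u_e=2/\ell_e+a_e^2\ell_e/6+O(a_e^4)$, expanding the logarithm of \eqref{eq:det} to second order gives
\[
\Var\inr{a,X}=\frac1{12}\sum_e a_e^2\,\ell_e(\ell_e+2R_e)+\frac14\big\|\Delta_q^{-1/2}A_q\Delta_q^{-1/2}\big\|_{\rm HS}^2 .
\]

\section{Relaxing the cographic assumption}\label{sec:relax}

The next result asks only that $W$ be contained in a space of circulations. The price depends on the codimension alone.

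\begin{Theorem}\label{thm:relax}
Assume that $W$ is a subspace of $H(G)$ of codimension $r\ge1$. Then $b(Z(W,\ell))\le Cr$ for all lengths $\ell$.
\end{Theorem}

The subspace $W$ is arbitrary, so $Z(W,\ell)$ need not tile space. Theorem~\ref{thm:relax} also covers graphical zonotopes of non-planar graphs.

\begin{Corollary}
If a connected graph $\Gamma$ is cellularly embedded in an orientable surface of genus $g\ge1$, its graphical zonotopes satisfy $b\le Cg$ for all lengths.
\end{Corollary}
\begin{proof}
Let $G$ be the dual graph. Potential differences on $\Gamma$ are circulations on $G$. If $\Gamma$ has $N$ vertices, they form a space of dimension $N-1$, while $\dim H(G)=N-1+2g$ by Euler's formula. Apply Theorem~\ref{thm:relax} with $r=2g$.
\end{proof}

\section{Limits of the Lee--Yang property}\label{sec:limits}

Call $W$ \emph{unimodular} if it is the row space of a totally unimodular matrix. Up to linear maps, the zonotopes $Z(W,\ell)$ with $W$ unimodular are exactly those that tile space face to face by translations \cite{McM}. Spaces of circulations and spaces of potential differences are unimodular.

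\begin{Theorem}\label{thm:iff}
Let $W$ be unimodular. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The matroid of $(v_e)_{e\in E}$ is cographic.
\item[(ii)] $Z(W,\ell)$ is a Lee--Yang body for every $\ell$.
\item[(iii)] $Z(W,\ell)$ is a Lee--Yang body for some $\ell$ whose coordinates are linearly independent over $\mathbb Q$.
\end{enumerate}
\end{Theorem}

By Whitney's planarity criterion, a graph is therefore planar if and only if its graphical zonotope with generic lengths is a Lee--Yang body. An explicit failure occurs for $K_{3,3}$ with unit lengths. If the potential is the indicator of one side of the bipartition, the Laplace transform vanishes at $\lambda=\log2+i\pi$, see Proposition~\ref{prop:K33}.

\section{Conclusion}
Linear functionals on Voronoi cells of flow lattices are sub-Gaussian with the best possible constant. The reason is that the Laplace transform is a determinant whose non-symmetric part does not affect the real part of the associated quadratic form. The constant stays bounded under projections of bounded corank.

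This falls short of the question for all zonoids. Theorem~\ref{thm:iff} shows that the Lee--Yang property cannot answer it, even for graphical zonotopes. It does not give a counterexample to a bound on $b(K)$.

\appendix
\section{Proof of Theorems~\ref{thm:det} and~\ref{thm:LY}}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:det}}
We first tile the zonotope, and then sum over the tiles with the matrix-tree theorem.

Two vectors $t,t'\in\R^E$ have the same image under $\pi$ if and only if $t'=t+d\varphi$ for a potential with $\varphi(q)=0$. For a spanning tree $T$ and $e\in T$, let $\epsilon_e(T)=1$ if $e$ points towards $q$ in $T$, and $\epsilon_e(T)=-1$ otherwise. Set
\[
Q_T=\{t\in Q:\ t_e=\epsilon_e(T)\ell_e/2\ \text{ for all }e\in T\}.
\]
Normalize the volume of $W^*$ so that the lattice $\pi(\mathbb Z^E)$ has covolume one.

\begin{Lemma}\label{lem:tile}
The sets $\pi(Q_T)$ cover $Z(W,\ell)$ and overlap in null sets. In the coordinates $(t_e)_{e\notin T}$, the restriction of $\pi$ to $Q_T$ is injective and preserves volume.
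\end{Lemma}
\begin{proof}
Each $t\in\R^E$ can be made to vanish on $T$ by adding a unique $d\varphi$, and $\varphi$ is integral when $t$ is. Hence $(v_e)_{e\notin T}$ is a basis of the lattice $\pi(\mathbb Z^E)$. This proves the last statement.

Given $t\in Q$, call the step from $e^-$ to $e^+$ \emph{saturated} if $t_e=\ell_e/2$, and the reverse step saturated if $t_e=-\ell_e/2$. Fix $t^0\in Q$. Among the points $t=t^0+d\varphi\in Q$ with $\varphi(q)=0$, choose one that minimizes $\sum_v\varphi(v)$. If a non-empty set $U\subset V\setminus\{q\}$ had no saturated step leaving it, then $\varphi$ could be lowered slightly on $U$ without leaving $Q$. So every vertex has a saturated path to $q$. Therefore $t\in Q_T$ for some $T$, which proves the covering.

Now let $t\in Q_T$ and $t'=t+d\varphi\in Q$, with $\varphi(q)=0$. Along a step from $v$ to $w$ that is saturated for $t$, the condition $t'\in Q$ forces $\varphi(w)\le\varphi(v)$. Following $T$ to the root gives $\varphi\ge0$. If $t'\in Q_{T'}$, the same argument gives $\varphi\le0$, so $t=t'$. When $T'\ne T$, an edge of $T'\setminus T$ is then saturated, and $t$ lies on the relative boundary of $Q_T$.
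\end{proof}

Put $s_e=\sinh(a_e\ell_e/2)/a_e$, so that $e^{\pm a_e\ell_e/2}=s_e(u_e\pm a_e)$. Each spanning tree omits $n$ edges. By Lemma~\ref{lem:tile},
\begin{align}
\int_{Z(W,\ell)}e^{\inr{a,y}}dy&=\sum_T\ \prod_{e\notin T}2s_e\ \prod_{e\in T}e^{\epsilon_e(T)a_e\ell_e/2}\notag\\
&=2^n\prod_{e\in E}s_e\ \sum_T\prod_{e\in T}\big(u_e+\epsilon_e(T)a_e\big).\label{eq:trees}
\end{align}
For each edge that is not a loop, give weight $u_e+a_e$ to the step from $e^-$ to $e^+$ and weight $u_e-a_e$ to the reverse step. Since $a$ is a circulation, the total weight leaving a vertex is the sum of the $u_e$ over these incident edges. The Laplacian of this weighted digraph is thus $\Delta(u)+A(a)$. By the directed matrix-tree theorem, the last sum in \eqref{eq:trees} equals $\dq(\Delta(u)+A(a))$. Dividing by the value at $a=0$ gives \eqref{eq:det}.\qed

\subsection{Proof of Theorem~\ref{thm:LY}}
Fix $a\in W\setminus\{0\}$ and let $L(\lambda)=\E e^{\lambda\inr{a,X}}$, an even entire function. For $\re\lambda>0$, define
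\[
c_e=|a_e|\coth(\lambda|a_e|\ell_e/2)\ \text{ if }a_e\ne0,\qquad c_e=\frac{2}{\lambda\ell_e}\ \text{ if }a_e=0 .
\]
Then $\re c_e>0$ for every $e$. Formula \eqref{eq:det}, applied to $\lambda a$, extends analytically to this half-plane. The matrix in its numerator becomes $\lambda(\Delta(c)+A(a))$, and the hyperbolic factors do not vanish.

Let $\varphi\in\mathbb C^V$ be non-zero with $\varphi(q)=0$. Since $A(a)$ is real and antisymmetric, and $G$ is connected,
\[
\re\,\overline\varphi^{\top}\big(\Delta(c)+A(a)\big)\varphi=\sum_e(\re c_e)\,|(d\varphi)_e|^2>0 .
\]
So the determinant is non-zero. By evenness, $L$ has no zero off the imaginary axis.

The moment bounds follow as in \cite{New}. Write $L(\lambda)=F(\lambda^2)$. The function $F$ is entire of order at most $1/2$, has only negative zeros, and satisfies $F(0)=1$. By Hadamard's theorem, $F(x)=\prod_j(1+\beta_jx)$ with $\beta_j>0$ and $\sum_j\beta_j=\sigma^2/2$. The coefficient of $x^k$ is $\E\inr{a,X}^{2k}/(2k)!$, and it is at most $(\sum_j\beta_j)^k/k!$. This is the moment bound. Summing over $k$ gives $L(1)\le e^{\sigma^2/2}$.\qed

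\section{Proof of Theorem~\ref{thm:relax}}\label{app:relax}

The restriction map $H(G)^*\to W^*$ has a kernel of dimension $r$ and sends $Z(H(G),\ell)$ onto $P=Z(W,\ell)$. Let $Y$ be the image of a uniform point of $Z(H(G),\ell)$, and let $U$ be uniform on $P$. Let $f$ be the density of $Y$ with respect to the law of $U$. It is even, and $f^{1/r}$ is concave on $P$ by Brunn's principle.

Berwald's inequality \cite{Ber} states that $p\mapsto\big(\binom{n+p}{n}\E\phi(U)^p\big)^{1/p}$ is non-increasing on $(0,\infty)$ for every concave $\phi\ge0$. With $\phi=f^{1/r}$, it gives
\begin{equation}\label{eq:berwald}
\E f(U)^2\le\binom{n+r}{n}^2\Big/\binom{n+2r}{n}\le\binom{2r}{r}\le4^r .
\end{equation}

Fix $a\in W\setminus\{0\}$. Let $\sigma$ and $s$ be the standard deviations of $\inr{a,U}$ and $\inr{a,Y}$. Since $\inr{a,U}$ is centered and log-concave \cite{LV},
\begin{equation}\label{eq:psi1}
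\bP(|\inr{a,U}|\ge t)\le e^{1-t/\sigma}\qquad\text{for } t\ge0 .
\end{equation}
By Cauchy--Schwarz and \eqref{eq:berwald}, $\bP(|\inr{a,Y}|\ge t)\le\min\{1,2^re^{1/2-t/(2\sigma)}\}$. Integrating this bound yields $s\le C_1r\sigma$.

We now transfer tails from $Y$ to $U$. Let
\[
B=\{y\in P: f(y)\ge1/2,\ \inr{a,y}\ge0\},\qquad P_t=\{y\in P:\inr{a,y}\ge t\},
\]
and write $p_t=\bP(U\in P_t)$. The Paley--Zygmund inequality, \eqref{eq:berwald} and symmetry give $\bP(U\in B)\ge4^{-r}/8$. On the set $(B+P_t)/2$ we have $\inr{a,y}\ge t/2$, and also $f\ge2^{-r-1}$ by concavity of $f^{1/r}$. The Brunn--Minkowski inequality therefore implies
\[
\bP(\inr{a,Y}\ge t/2)\ge2^{-r-1}\big(4^{-r}p_t/8\big)^{1/2}.
\]
By Theorem~\ref{thm:LY}, the left-hand side is at most $e^{-t^2/(8s^2)}$. Hence
\[
p_t\le32\cdot16^r\exp\Big(-\frac{t^2}{4C_1^2r^2\sigma^2}\Big).
\]
Let $t_0=C_2r^{3/2}\sigma$ with $C_2$ large. For $t\ge t_0$, the last bound gives $p_t\le\exp(-t^2/(8C_1^2r^2\sigma^2))$. For $t\le t_0$, \eqref{eq:psi1} gives $p_t\le e\cdot\exp(-t^2/(C_2r^2\sigma^2))$. The symmetric variable $\inr{a,U}$ thus has Gaussian tails with parameter $O(r\sigma)$, and integrating them yields \eqref{eq:psi2} with $b\le Cr$.\qed

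\section{Proof of Theorem~\ref{thm:iff}}\label{app:limits}

Coordinates with $v_e=0$ play no role and are discarded. We use two classical facts on regular matroids, both in \cite{Oxl}.
\begin{itemize}
\item A real representation is unique up to a linear isomorphism and a rescaling of the vectors.
\item A regular matroid is cographic if and only if it has no minor isomorphic to $M(K_5)$ or $M(K_{3,3})$ (Tutte).
\end{itemize}
The first fact and Theorem~\ref{thm:LY} give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. It remains to prove (iii)$\Rightarrow$(ii) and (ii)$\Rightarrow$(i).

\subsection{A polynomial attached to a direction}
Order $E$ linearly. For a basis $S$ of $(v_e)$ and $e\notin S$, consider the linear dependence among $(v_f)_{f\in S\cup\{e\}}$ whose first non-zero coefficient is positive. Let $\epsilon_e(S)$ be the sign of its coefficient at $e$.

The images under $\pi$ of the faces $\{t\in Q: t_e=\epsilon_e(S)\ell_e/2 \text{ for }e\notin S\}$ tile $Z(W,\ell)$ \cite{She,LP}. Indeed, these faces consist of the points of $Q$ that are lexicographically largest in their fibre. All bases have the same absolute determinant, which we normalize to one. Set
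\[
\Phi_a(u)=\sum_S\prod_{e\notin S}\big(u_e+\epsilon_e(S)a_e\big).
\]
Suppose that all $a_e\neq0$, and write $\omega_e=|a_e|\ell_e$. The computation in \eqref{eq:trees} gives, for $\re\lambda>0$,
\begin{equation}\label{eq:Phi}
\int_{Z(W,\ell)}e^{\lambda\inr{a,y}}dy=\Big(\frac2\lambda\Big)^n\prod_e\frac{\sinh(\lambda\omega_e/2)}{|a_e|}\cdot\Phi_a\Big(\big(|a_e|\coth(\lambda\omega_e/2)\big)_e\Big).
\end{equation}
Three consequences will be used.

\emph{(a)} Take $\lambda=1$ and let $\ell$ vary. The argument of $\Phi_a$ then covers an open set, so $\Phi_a$ does not depend on the order. If $W=H(G)$, comparison with \eqref{eq:trees} shows that $\Phi_a(u)=\dq(\Delta(u)+A(a))$.

\emph{(b)} Let $\mathcal C$ be the cone generated by the vectors $\operatorname{sign}(a_e)v_e$. The functional $a$ is maximal on the zonotope at a vertex with tangent cone $-\mathcal C$, where it takes the value $\sum_e\omega_e/2$. Letting $\lambda\to+\infty$ in \eqref{eq:Phi} gives
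\begin{equation}\label{eq:cone}
\Phi_a\big((|a_e|)_e\big)=2^{m-n}\prod_e|a_e|\int_{\mathcal C}e^{-\inr{a,y}}dy>0 .
\end{equation}

\emph{(c)} By definition, the coefficient of $\prod_{e\in D}u_e$ in $\Phi_a$ is the constant term of the same polynomial for the configuration $(v_e)_{e\notin D}$. It is zero if this configuration does not span.

\begin{Lemma}\label{lem:stable}
Assume (iii). Then $\Phi_a$ is stable for every rational $a\in W$ with non-zero coordinates, and (ii) holds.
\end{Lemma}
\begin{proof}
Take $\ell$ as in (iii). The numbers $\omega_e$ are linearly independent over $\mathbb Q$. Consider the polynomial
\[
R(z)=\prod_e(1-z_e)\cdot\Phi_a\Big(\Big(|a_e|\frac{1+z_e}{1-z_e}\Big)_e\Big).
\]
By \eqref{eq:cone}, $R(0)\ne0$. By \eqref{eq:Phi} and (iii), $R((e^{-\lambda\omega_e})_e)\ne0$ whenever $\re\lambda>0$.

For $\rho>0$, let $\mathbb T_\rho=\{z:|z_e|=e^{-\rho\omega_e}\text{ for all }e\}$ and pick $z\in\mathbb T_\rho$. By Kronecker's theorem, there are real numbers $\tau_j$ with $e^{-(\rho+i\tau_j)\omega_e}\to z_e$ for all $e$. The functions $\zeta\mapsto R((e^{-(\rho+i\tau_j+\zeta)\omega_e})_e)$ have no zero in $\{\re\zeta>-\rho\}$. They converge locally uniformly to $\zeta\mapsto R((z_ee^{-\zeta\omega_e})_e)$, which tends to $R(0)\neq0$ as $\zeta\to+\infty$. Hurwitz's theorem gives $R(z)\ne0$.

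So $R$ vanishes on none of the tori $\mathbb T_\rho$. By Cauchy's theorem, the Laurent coefficients of $1/R$ on $\mathbb T_\rho$ do not depend on $\rho$. For large $\rho$, those with a negative exponent are zero, because $R(0)\ne0$. Hence, for every $\rho>0$, $1/R$ extends from $\mathbb T_\rho$ to a holomorphic function on the enclosed polydisc, continuous up to the boundary. Its product with $R$ equals one on the torus, and therefore on the polydisc. Letting $\rho\to0$ shows that $R$ has no zero in the open unit polydisc, which means that $\Phi_a$ is stable.

The polynomial $\Phi_a$ does not involve the lengths. By \eqref{eq:Phi}, the Laplace transform in direction $a$ has no zero with $\re\lambda>0$, for any choice of lengths. These directions are dense in $W$, so Hurwitz's theorem and evenness give (ii).
\end{proof}

\subsection{The two excluded minors}
Let $W$ be the space of potential differences of a connected graph $\Gamma$ without loops. Let $a=d\theta$ have non-zero coordinates, and write $\kappa(\Gamma)=\Phi_a(0)$.

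If $\Gamma$ is planar, (a) applies to its dual graph and gives $\kappa(\Gamma)=\dq A(a)$. Here $A(a)$ is indexed by the faces of $\Gamma$, and its entry for two faces is the signed sum of $a$ along their common boundary. In particular:
\begin{itemize}
\item $\kappa(\Gamma)=0$ if $\Gamma$ is planar and $m-n$ is odd, since the matrix is then antisymmetric of odd size.
\item $\kappa(\Gamma)=(\theta_v-\theta_w)^2$ if $\Gamma$ consists of three internally disjoint paths from $v$ to $w$, possibly with pendant edges.
\end{itemize}

\begin{Proposition}\label{prop:K33}
Let $\Gamma=K_{3,3}$, $\ell=1$, and let $\theta$ be the indicator of one side. Then $\E e^{\lambda\inr{d\theta,X}}=0$ at $\lambda=\log2+i\pi$.
\end{Proposition}
\begin{proof}
Here $m=9$, $n=5$ and $|a_e|=1$. We compute $\Phi_a(x,\dots,x)$ using (c). Every proper subgraph of $K_{3,3}$ is planar, so the coefficients of $x$ and $x^3$ vanish. The coefficient of $x^4$ is the number of spanning trees, which is $81$.

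Removing two edges leaves three paths between two branch vertices, possibly with a pendant edge. The branch vertices are on opposite sides if the removed edges are disjoint, and on the same side otherwise. There are $18$ disjoint pairs, so the coefficient of $x^2$ is $18$.

Up to signs of coordinates, $\mathcal C$ is the set of $(y,y')\in\R_+^3\times\R_+^3$ with $\sum_iy_i=\sum_jy'_j$, and $a$ evaluates this common sum. By \eqref{eq:cone},
\[
\Phi_a(1,\dots,1)=16\int_0^\infty(s^2/2)^2e^{-s}ds=96 .
\]
The constant term is therefore $96-81-18=-3$, and
\[
\Phi_a(x,\dots,x)=81x^4+18x^2-3=(9x^2+3)(9x^2-1).
\]
When $e^\lambda=-2$, we have $\coth(\lambda/2)=1/3$. The claim follows from \eqref{eq:Phi}.
\end{proof}

\begin{Proposition}\label{prop:K5}
Statement (ii) fails for $\Gamma=K_5$.
\end{Proposition}
\begin{proof}
Label the vertices $0,\dots,4$ and take $\theta=(4,0,1,2,3)$. If (ii) held, $\Phi_a$ would be stable by Lemma~\ref{lem:stable}. Write $u_i$ for the variable of the edge $0i$, and set all other variables to zero. Call the resulting polynomial $\Psi(u_1,\dots,u_4)$.

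By (c), $\Psi$ has no term of degree four, as removing the four edges disconnects the graph. It has no term of degree one or three, by planarity and parity.

To find the coefficient of $u_iu_j$, let $\{k,l\}=\{1,2,3,4\}\setminus\{i,j\}$. The graph obtained by removing $0i$ and $0j$ is $K_4$ with an added path $k0l$. Draw this path inside the face $jkl$, and take as root the new face bounded by $j,k,0,l$. Among the four remaining faces, $k0l$ is adjacent only to $ikl$, through the edge $kl$. The other two faces, $ijk$ and $ijl$, share the edge $ij$. The antisymmetric determinant is thus $(\theta_k-\theta_l)^2(\theta_i-\theta_j)^2$.

The part of highest degree of $\Psi$ is therefore
\[
\Psi_2=(u_1u_2+u_3u_4)+16(u_1u_3+u_2u_4)+9(u_1u_4+u_2u_3).
\]
By Hurwitz's theorem, $\Psi$ is stable, and so is $\Psi_2=\lim_{\eta\downarrow0}\eta^2\Psi(\cdot/\eta)$. Let $\alpha\in(0,\pi)$ satisfy $\cos\alpha=-5/8$, and take $u_1=u_3=e^{i\alpha/2}$ and $u_2=u_4=e^{-i\alpha/2}$. These numbers have positive real part, yet $\Psi_2=32\cos\alpha+20=0$. This is a contradiction.
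\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:iff}}
Lemma~\ref{lem:stable} gives (iii)$\Rightarrow$(ii). We check that (ii) passes to minors. Let $Z'$ be the zonotope without the generator $v_e$, and let $Z''$ be its projection along $v_e$.

If the other generators span, the uniform law on $Z(W,\ell)$ converges to that on $Z'$ as $\ell_e\to0$. This handles deletion. If they do not span, deletion and contraction coincide.

For contraction, take $a\in W$ with $a_e=0$. With the quotient normalization of volume, Fubini's theorem gives
\[
\int_{Z(W,\ell)}e^{\lambda\inr{a,y}}dy=\int_{Z'}e^{\lambda\inr{a,y}}dy+\ell_e\int_{Z''}e^{\lambda\inr{a,y}}dy .
\]
As $\ell_e\to\infty$, the normalized Laplace transform converges locally uniformly to that of $Z''$. In both cases, Hurwitz's theorem preserves the Lee--Yang property.

If the matroid were not cographic, it would have $M(K_5)$ or $M(K_{3,3})$ as a minor. By uniqueness of the representation, (ii) would then hold for the graphical zonotopes of $K_5$ or of $K_{3,3}$. This contradicts Proposition~\ref{prop:K5} or Proposition~\ref{prop:K33}. Hence (ii)$\Rightarrow$(i).\qed

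\end{document}
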